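\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\de}{d_{\mathsf{e}}}
\newcommand{\dd}{d_{\mathsf{d}}}
\newcommand{\Qe}{\Q_{\mathsf{e}}}
\newcommand{\Qd}{\Q_{\mathsf{d}}}
\newcommand{\Dd}{D_{\mathsf{d}}}
\newcommand{\De}{D_{\mathsf{e}}}
\newcommand{\demax}{\overline{d}_{\mathsf{e}}}
\newcommand{\ddmin}{\underline{d}_{\mathsf{d}}}
\newcommand{\BR}{\mathsf{BR}_{\mathsf{e}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Strategic Communication without Encoder Commitment}
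\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder describes a memoryless source over a noisy channel to a decoder with side information, and the two devices minimize different distortion functions. Le Treust and Tomala found the optimal distortion when the encoder commits to its code. We treat the two scenarios in which it cannot. Either the decoder commits, which is a form of Lapidoth's mismatched rate-distortion problem, or nobody commits, which is the cheap talk game of Crawford and Sobel. We give single-letter characterizations of the decoder's optimal distortion in the first scenario, and of all approximate equilibrium distortions in the second. They hold under either of two conditions. One is that the channel from the source to the side information has linearly independent rows. The other allows any side information, or none: the devices share a random table, of which the encoder can read subexponentially many entries. In both cases incentives separate from compression. The solution combines the Wyner-Ziv constraint with the incentive constraints of the game with unlimited communication. Under the first condition, the persuasion value is attained without commitment. An example shows that the formula can fail when neither condition holds.
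\end{abstract}

\section{Introduction}\label{sec:intro}

What can a decoder obtain from an encoder that is free to disregard the agreed code? A sensor reporting to a controller, or a terminal reporting to a scheduler, often has its own stake in the decision that follows. Le Treust and Tomala \cite{LT} studied this conflict for a memoryless source, a noisy channel and a decoder with side information. They let the encoder commit to its strategy, and showed that its optimal distortion is the value of a one-shot game under the Wyner-Ziv information constraint. Commitment is a strong assumption. Once the source is realized, the encoder would usually prefer another message, and the decoder does not see the source. This paper removes the assumption.

\subsection{Scenario and contributions}

We keep the source, the channel and the distortion functions $\de,\dd$ of \cite{LT}, and consider two scenarios. In the first, the decoder announces its strategy $\tau$ and the encoder chooses a best reply $\sigma$. The problem is to find
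\begin{align}
\lim_{n\to\infty}\ \inf_{\tau}\ \max_{\sigma\in\argmin_{\sigma'}\de^{\,n}(\sigma',\tau)}\dd^{\,n}(\sigma,\tau).
\end{align}
In the second, nobody commits, and the problem is to find the distortions of the approximate Nash equilibria.

The obstacle is the same in both. A compression code offers exponentially many messages, and the encoder picks the one it likes best. What it finds depends on the geometry of the whole codebook, and not only on the test channel for which the code was designed.

Theorem \ref{th:main} solves both problems in single-letter form under either of two conditions. The \emph{rank condition} lies within the model of \cite{LT} and puts no restriction on the encoder. It holds for generic side information with at least as many symbols as the source, and for every binary source with informative side information. The \emph{search condition} covers all sources and all side information. It gives the devices a public random function, which the encoder may evaluate $2^{o(n)}$ times. No computational hardness assumption is used.

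Three features of the solution stand out.
\begin{itemize}
\item[1.] Incentives cost no rate. The decoder can force the encoder to apply a prescribed block code to some reported sequence. The only freedom left to the encoder is to lie about the source in a way that the statistics do not reveal.
\item[2.] Side information can replace commitment. Under the rank condition, the value found in \cite{LT} is a limit of approximate equilibrium distortions of the game without commitment.
\item[3.] For encoders with subexponential search, the mismatched distortion-rate function without side information is, up to tie-breaking, Shannon's function with finitely many linear constraints added. An encoder with unlimited search can leave the decoder strictly worse off.
\end{itemize}

Two questions are not settled here. We give no formula for unlimited encoders when the rank condition fails, which includes Lapidoth's original setting. In the scenario without commitment, we treat approximate equilibria and not exact ones.

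\subsection{Related literature}

Bayesian persuasion is due to Kamenica and Gentzkow \cite{KG}. Akyol, Langbort and Ba\c{s}ar \cite{ALB} studied it for Gaussian sources and channels. Le Treust and Tomala solved it for discrete memoryless channels, first without side information \cite{LT19} and then with it \cite{LT}, building on \cite{WZ}, \cite{MS}. Our auxiliary random variable in the converse, and our control of the decoder's beliefs, are adapted from \cite{LT}.

Lapidoth \cite{Lap} introduced source coding with a mismatched encoder. He gave a random coding bound, showed that structured codes can beat it, and proved that its multi-letter version is tight. Kanabar and Scarlett \cite{KS} analyzed further code ensembles, and Vora and Kulkarni \cite{VK} studied a related problem of information extraction. Le Treust and Tomala \cite{LT20} formulated our two scenarios without side information. They stated expressions of random coding type and a conjecture on exact equilibria. They later announced a characterization for unlimited encoders without side information \cite{LT25}. That case falls outside both of our conditions, and we do not use these statements.

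Cheap talk goes back to Crawford and Sobel \cite{CS}. When communication is unlimited, the incentive constraints below are familiar. Jackson and Sonnenschein \cite{JS} discipline a sender by linking many decisions through quotas. Invisible lies are the relevant deviations in the dynamic games of Renault, Solan and Vieille \cite{RSV} and in the credible persuasion of Lin and Liu \cite{LL}. They lead to cyclical monotonicity \cite{Roc}. Checking reports against a correlated signal is the idea of Cr\'emer and McLean \cite{CM}, and punishing a failed statistical test is that of Radner \cite{Rad}. Fadel and Segal \cite{FS} showed that incentives can increase the communication needed for a single decision. Our contribution is that, over many decisions and under either condition, they require no rate beyond that of Wyner and Ziv.

The tools used under the search condition come from cryptography. The table is a random oracle \cite{BR}. Committing by hashing and then opening a sample is due to Kilian \cite{Kil} and Micali \cite{Mic}. Deriving challenges from a hash is due to Fiat and Shamir \cite{FiS}, and we recover the committed word from the list of queries as in \cite{Val}. Repeated attempts are limited by a proof of work \cite{DN}. Lipton \cite{Lip} used random permutations to reduce a computationally bounded channel to a random one, and Dodis, Halevi and Rabin \cite{DHR} used cryptography to replace a mediator.

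Sec.~\ref{sec:model} defines the strategies and the two scenarios. Sec.~\ref{sec:char} contains the single-letter expressions, the main theorem, a sketch of its proof and two corollaries. Sec.~\ref{sec:ex} gives the example. The proofs are in App.~\ref{app:cor}--\ref{app:ex}.

\section{Strategic communication problem}\label{sec:model}

\subsection{Coding strategies and distortion functions}

The alphabets $\mc U,\mc Z,\mc X,\mc Y,\mc V$ are finite. The source and the side information $(U_t,Z_t)$ are i.i.d.\ with law $P$, where $P(u)>0$ for all $u$. A memoryless channel from $\mc X$ to $\mc Y$, with capacity $C>0$, is used once per source symbol. Logarithms are in base two, and $\|\cdot\|$ is the $L^1$ norm.

\begin{definition}[Table and strategies]
A \emph{table} $\Omega$ is a finite family of independent random variables with finite ranges, called entries. It is independent of the source and of the channel noise. An encoding strategy $\sigma$ with \emph{budget} $q$ observes $U^n$, reads at most $q$ entries chosen adaptively, and selects $X^n$. It may randomize, and its computation is otherwise unrestricted. A decoding strategy $\tau$ is any stochastic map from $(Y^n,Z^n,\Omega)$ to $\mc V^n$.
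\end{definition}

We fix budgets $q_n\in\mathbb N\cup\{\infty\}$, and all encoding strategies of length $n$ have budget $q_n$. With an empty table, these are the strategies of \cite{LT}. A nonempty table models a public hash function, and the budget counts its evaluations.

\begin{definition}[Distortion functions]
Given $\de,\dd:\mc U\times\mc Z\times\mc V\to\mathbb R$, the long-run distortions are
\begin{align}
d_i^{\,n}(\sigma,\tau)=\E_{\sigma,\tau}\bigg[\frac1n\sum_{t=1}^n d_i(U_t,Z_t,V_t)\bigg],\qquad i\in\{\mathsf e,\mathsf d\}.
\end{align}
\end{definition}

\subsection{Strategic communication scenarios}

With decoder commitment, the game runs as follows.
\begin{itemize}
\item The decoder announces the law of the table and the strategy $\tau$.
\item The encoder chooses $\sigma$ in the set $\BR(\tau)$ of minimizers of $\de^{\,n}(\cdot,\tau)$.
\item The table and the sequences are drawn, and the strategies are applied.
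\end{itemize}

\begin{definition}[Decoder commitment]
Ties are broken against the decoder, whose value is
\begin{align}
\Dd^{\,n}=\inf_{\Omega,\tau}\ \max_{\sigma\in\BR(\tau)}\dd^{\,n}(\sigma,\tau).
\end{align}
\end{definition}

\begin{definition}[No commitment]
A pair $(\sigma,\tau)$ is an \emph{$\varepsilon$-equilibrium} if neither device can lower its own distortion by more than $\varepsilon$ by changing its strategy. The set $\mc N$ consists of the pairs $(\De,\Dd)$ with the following property: for every $\varepsilon>0$ and all large $n$, there are a table and an $\varepsilon$-equilibrium whose distortions are within $\varepsilon$ of $\De$ and $\Dd$.
\end{definition}

\section{Characterizations}\label{sec:char}

\subsection{Incentive constraints and information constraint}

Let $\mc W$ be the set of all maps $w:\mc Z\to\mc V$. A \emph{recommendation} is a conditional law $Q(w|u)$. It tells the decoder to output $W(Z)$. We identify $w\in\mc W$ with the recommendation that always gives $w$.

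\begin{definition}[Invisible lies]
A conditional law $\mu(\tilde u|u)$ on $\mc U$ is an \emph{invisible lie} if
\begin{align}
\sum_u P(u,z)\mu(\tilde u|u)=P(\tilde u,z)\qquad\text{for all }\tilde u,z.\label{eq:inv}
\end{align}
The invisible lies form a polytope $\M$, which contains the identity $\id$. We set
\begin{align}
\Pi_{Q,\mu}(u,z,w)=\sum_{\tilde u}P(u,z)\mu(\tilde u|u)Q(w|\tilde u),\qquad
d_i(Q,\mu)=\E_{\Pi_{Q,\mu}}\big[d_i(U,Z,W(Z))\big].
\end{align}
We omit $\mu$ when it equals $\id$.
\end{definition}

We also need three values:
\begin{align}
\demax=\max_{w\in\mc W}\de(w),\qquad \ddmin=\min_{w\in\mc W}\dd(w),\qquad
b(Q)=\min_{\phi:\mc W\times\mc Z\to\mc V}\E_{\Pi_Q}\big[\dd(U,Z,\phi(W,Z))\big].
\end{align}

\begin{definition}[Target recommendations]
With mutual information computed under $\Pi_Q$, let
\begin{align}
\Q_0&=\{Q:\ I(U;W|Z)\le C\},\\
\Qe&=\{Q:\ \de(Q)\le\demax\ \text{ and }\ \de(Q)\le\de(Q,\mu)\text{ for all }\mu\in\M\},\\
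\Qd&=\{Q:\ \dd(Q)=b(Q)\}.
\end{align}
Let $\M(Q)=\{\mu\in\M:\de(Q,\mu)=\de(Q)\}$. The single-letter solutions are
\begin{align}
\Dd^\star&=\min\bigg\{\ddmin,\ \inf_{Q\in\Q_0\cap\Qe,\ \de(Q)<\demax}\ \max_{\mu\in\M(Q)}\dd(Q,\mu)\bigg\},\label{eq:Dstar}\\
\mc N^\star&=\big\{(\de(Q),\dd(Q)):\ Q\in\Q_0\cap\Qe\cap\Qd\big\},\label{eq:Nstar}
\end{align}
where the infimum of the empty set is $+\infty$.
\end{definition}

These objects have the following meaning.
\begin{itemize}
\item The set $\Q_0$ expresses the Wyner-Ziv constraint. It is compact, and it is convex because $I(U;W|Z)$ is convex in $Q$.
\item The polytope $\Qe$ expresses truthfulness. The encoder gains nothing from an invisible lie, and it does no worse than if the decoder ignored the channel and punished it. The capacity plays no role here.
\item The polytope $\Qd$ expresses obedience. Given $(W,Z)$, the output $W(Z)$ is optimal for the decoder.
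\item In \eqref{eq:Dstar}, the first term corresponds to ignoring the channel. The maximum over $\M(Q)$ accounts for ties.
\end{itemize}

\subsection{Main result}

\begin{theorem}[Main result]\label{th:main}
Assume one of the following conditions.
\begin{itemize}
\item[(R)] \emph{Rank:} the vectors $P_{Z|U}(\cdot|u)$, $u\in\mc U$, are linearly independent.
\item[(S)] \emph{Search:} $q_n\to\infty$ and $\frac1n\log q_n\to0$.
\end{itemize}
Then
\begin{align}
\lim_{n\to\infty}\Dd^{\,n}=\Dd^\star\qquad\text{and}\qquad\mc N=\mc N^\star.
\end{align}
Under (R), the budgets are arbitrary and the empty table suffices. The converse statements, $\Dd^{\,n}\ge\Dd^\star$ for all $n$ and $\mc N\subset\mc N^\star$, hold without either condition.
\end{theorem}

Together with \cite{MS} and \cite{LT}, this describes all four forms of the problem. Up to tie-breaking, each device that does not commit adds its own constraint.
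\begin{center}
\begin{tabular}{|l|l|}
\hline
Who commits & Attainable recommendations\\
\hline
Both devices \cite{MS} & $\Q_0$\\
The encoder \cite{LT} & $\Q_0\cap\Qd$\\
The decoder & $\Q_0\cap\Qe$\\
Neither device & $\Q_0\cap\Qe\cap\Qd$\\
\hline
\end{tabular}
\end{center}

\subsection{Sketch of proof of Theorem \ref{th:main}}

\textit{Achievability.} We take a Wyner-Ziv code of fixed length $k$ and use it on $\lfloor n/k\rfloor$ blocks. The decoder runs a test, and applies a punishing rule if the test fails.

Under (R), the test examines the joint frequencies of block indices and side information blocks. Linear independence survives tensor powers. These frequencies therefore reveal whether the prescribed code was used.

Under (S), the encoder first sends short hashes of a reported source sequence. The hashes select, through the table, a random partition of the positions into blocks. The encoder compresses these blocks. The result selects a few blocks whose reported symbols must be disclosed and checked. Since the report is fixed before the partition is known, any report acts on the blocks like a memoryless lie. The check forces this lie to be invisible.

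\textit{Converse.} Any pair of strategies induces a recommendation $Q\in\Q_0$. The encoder can apply an invisible lie to each symbol before running its strategy, or run it on an independent source. The decoder can modify each output separately. These deviations give the constraints $\Qe$ and $\Qd$.

\subsection{Convex program formulation}

Let $\De^\star$ be the encoder's commitment value of \cite[Theorem III.3]{LT}. It is the infimum of the encoder's distortion over test channels that satisfy the Wyner-Ziv constraint, when the decoder plays the best reply that is worst for the encoder.

\begin{corollary}[Side information of full rank]\label{cor:rank}
Under (R), we have $\M=\{\id\}$, and $\De^\star$ is the encoder's distortion at some point of $\mc N$. If $\de(Q)<\demax$ for some $Q\in\Q_0$, then
\begin{align}
\lim_{n\to\infty}\Dd^{\,n}=\min\{\dd(Q):\ Q\in\Q_0,\ \de(Q)\le\demax\}.\label{eq:corR}
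\end{align}
\end{corollary}

Without side information we have $\mc W=\mc V$. Call $Q$ \emph{cyclically monotone} if, for all $r\ge2$ and all distinct $u_1,\dots,u_r$, with $u_{r+1}=u_1$,
\begin{align}
\sum_{j=1}^r\sum_v\big(Q(v|u_{j+1})-Q(v|u_j)\big)\,\de(u_j,v)\ge0.\label{eq:cyc}
\end{align}

\begin{corollary}[No side information]\label{cor:none}
Assume (S), $|\mc Z|=1$ and $|\mc U|\ge2$. Then $\Qe$ is the set of cyclically monotone $Q$. If some $Q\in\Q_0$ satisfies all the inequalities \eqref{eq:cyc} strictly, then
\begin{align}
\lim_{n\to\infty}\Dd^{\,n}=\min\big\{\E[\dd(U,V)]:\ I(U;V)\le C,\ Q\text{ cyclically monotone}\big\}.\label{eq:corS}
\end{align}
\end{corollary}

\begin{remark}[The threat]
The equilibria that we construct only need a punishing rule $w_0$ with $\de(w_0)\ge\de(Q)$. To sustain $\De^\star$, the decoder can therefore use one of its own optimal rules given $Z$ alone. Its threat is simply to ignore the message.
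\end{remark}

\section{Example with binary source components}\label{sec:ex}

This example shows that Theorem \ref{th:main} needs some condition. The source symbol $U=(U^1,\dots,U^6)$ consists of six independent uniform signs. There is no side information, and the channel is binary and noiseless, so $C=1$. The output is $v\in\{1,2,3\}^6$, and
\begin{align}
\de(u,v)=-\sum_{i=1}^6u^i\,s(v^i),\qquad \dd(u,v)=-\sum_{i=1}^6\log\big(1+u^i\,\theta(v^i)\big),
\end{align}
where $\theta$ and $s$ are given below.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$v$ & $1$ & $2$ & $3$\\
\hline
$\theta(v)$ & $-1/2$ & $1/2$ & $1/4$\\
$s(v)$ & $0$ & $1$ & $-1$\\
\hline
\end{tabular}
\end{center}
The decoder wants the symbol $3$ to go with positive signs, while the encoder wants it to go with negative signs.

\begin{proposition}\label{prop:ex}
In this example $\Dd^\star=-1$, and no pair of strategies achieves less. Under (S), $\Dd^{\,n}\to-1$. If $q_n=\infty$ for all $n$, then $\liminf_n\Dd^{\,n}>-1$.
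\end{proposition}

The conflict of interest thus costs the decoder nothing against any subexponential search. It has a strictly positive cost against unlimited search, whatever code is used.

\appendices

\section{Proof of Corollaries \ref{cor:rank} and \ref{cor:none}}\label{app:cor}

Under (R), equation \eqref{eq:inv} reads $\sum_uP(u)\big(\mu(\tilde u|u)-\mathbf 1\{u=\tilde u\}\big)P(z|u)=0$. This forces $\mu=\id$, so $\Qe=\{Q:\de(Q)\le\demax\}$.

Take a test channel and a best reply in the definition of $\De^\star$. Replace each auxiliary symbol by the map $z\mapsto v$ that it induces. This preserves both distortions and obedience, and does not increase the conditional mutual information. By compactness, $\De^\star=\de(Q)$ for some $Q\in\Q_0\cap\Qd$. A constant test channel shows that $\De^\star\le\demax$. Hence $Q\in\Qe$, and Theorem \ref{th:main} applies.

For \eqref{eq:corR}, note that every constant recommendation is feasible, so the minimum is at most $\ddmin$. Mixing a minimizer with a small weight of a $Q\in\Q_0$ satisfying $\de(Q)<\demax$ makes this constraint strict. So the minimum equals \eqref{eq:Dstar}.

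Now let $|\mc Z|=1$. For $\mu\in\M$, the weights $P(u)\mu(\tilde u|u)$ have equal marginals. Their off-diagonal part is therefore a nonnegative combination of cycles. Conversely, a small multiple of any cycle defines an element of $\M$. Thus \eqref{eq:cyc} is equivalent to $\de(Q)\le\de(Q,\mu)$ for all $\mu\in\M$. The lie $\mu_0(\tilde u|u)=P(\tilde u)$ satisfies $\de(Q,\mu_0)\le\demax$, so the remaining constraint of $\Qe$ is automatic. If \eqref{eq:cyc} is strict for all cycles, then $\M(Q)=\{\id\}$ and $\de(Q)<\de(Q,\mu_0)\le\demax$. The same mixing argument gives \eqref{eq:corS}.

\section{Achievability proof of Theorem \ref{th:main}}\label{app:ach}

\subsection{The block code}

Fix a recommendation $Q$ with $I_Q:=I(U;W|Z)<C$, a rule $w_0\in\mc W$, and $\delta\in(0,1)$ with $I_Q+3\delta<C$.

We use the Wyner-Ziv coding theorem in the following form \cite{WZ}, \cite[Sec.~11.3]{EGK}. There are a length $k$, a set $\mc M$ with $\log|\mc M|\le k(I_Q+\delta)$, and maps $f:\mc U^k\to\mc M$ and $g:\mc M\times\mc Z^k\to\mc W^k$, such that for $W^k=g(f(U^k),Z^k)$ the law of $(U_t,Z_t,W_t)$, averaged over $t\le k$, is within $\delta$ of $\Pi_Q$.

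For $\mu\in\M$, write $P\mu$ for the law $P(u,z)\mu(\tilde u|u)$. Let $\Lambda_\mu$ be the law of $(U^k,f(\tilde U^k),Z^k)$ when the triples $(U_t,\tilde U_t,Z_t)$ are i.i.d.\ with law $P\mu$. For a law $\Gamma$ of $(U^k,M,Z^k)$, let $\Phi(\Gamma)$ be the law of $(U_t,Z_t,g_t(M,Z^k))$ averaged over $t\le k$. The map $\Phi$ is linear and does not increase $L^1$ distances.

\begin{lemma}\label{lem:code}
For all $\mu\in\M$, we have $\|\Phi(\Lambda_\mu)-\Pi_{Q,\mu}\|\le\delta$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:inv}, the pairs $(\tilde U_t,Z_t)$ are i.i.d.\ with law $P$. With $W^k=g(f(\tilde U^k),Z^k)$, the averaged law of $(\tilde U_t,Z_t,W_t)$ is therefore within $\delta$ of $\Pi_Q$. Given $(\tilde U^k,Z^k)$, the symbol $U_t$ is drawn from $(\tilde U_t,Z_t)$ through the kernel $P(u,z)\mu(\tilde u|u)/P(\tilde u,z)$. This kernel maps $\Pi_Q$ to $\Pi_{Q,\mu}$.
\end{IEEEproof}

\subsection{Verifying decoders}

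Let $N=\lfloor n/k\rfloor$. Since $I_Q+3\delta<C$, there are channel codes for up to $2^{n(I_Q+3\delta)}$ messages whose maximal error probability tends to zero. A \emph{verifying decoder} first decodes such a code. From the decoded message and the table, it obtains $N$ disjoint ordered blocks of $k$ positions, and indices $m_1,\dots,m_N\in\mc M$. It then runs a test.
\begin{itemize}
\item If the test passes, it sets $\hat W$ equal to $g(m_j,z_{(j)})$ on block $j$, and to $w_0$ on the remaining positions. The subscript $(j)$ denotes restriction to block $j$.
\item If the test fails, it sets $\hat W_t=w_0$ for all $t$.
\end{itemize}
Its output is $V_t=\hat W_t(Z_t)$. We write $\Gamma$ for the empirical distribution of the $N$ triples $(u_{(j)},m_j,z_{(j)})$.

\begin{proposition}[Enforcing the code]\label{prop:key}
Assume (R) or (S). For all large $n$, there are a table, a verifying decoder $\tau$, and an encoder $\sigma^{\mathsf h}$ that always sends a channel codeword, with the following properties.
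\begin{itemize}
\item[1)] Under $\sigma^{\mathsf h}$, with probability at least $1-\delta$, the test passes and $\|\Gamma-\Lambda_\id\|\le\delta$.
\item[2)] Under every encoder $\sigma$, with probability at least $1-\delta$, either the test fails or $\|\Gamma-\Lambda_\mu\|\le\delta$ for some $\mu\in\M$.
\end{itemize}
\end{proposition}

The proposition is proved in App.~\ref{app:R} and \ref{app:S}. We first derive the theorem from it. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly over all encoders and all $n$ large enough given $\delta$.

\begin{lemma}\label{lem:out}
The strategies of Proposition \ref{prop:key} satisfy the following.
\begin{itemize}
\item[a)] Under $\sigma^{\mathsf h}$, the law of $(U_T,Z_T,\hat W_T)$ is within $o(1)$ of $\Pi_Q$.
\item[b)] Under every $\sigma$, this law is within $o(1)$ of $(1-\alpha)\Pi_{Q,\mu}+\alpha\Pi_{w_0}$ for some $\alpha\in[0,1]$ and $\mu\in\M$.
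\item[c)] For every decoding strategy $\tau'$, we have $\dd^{\,n}(\sigma^{\mathsf h},\tau')\ge b(Q)-o(1)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
The law of $(U_T,Z_T,\hat W_T)$ is the expected empirical distribution of $(U^n,Z^n,\hat W^n)$. If the test passes and $\|\Gamma-\Lambda_\mu\|\le\delta$, then by Lemma \ref{lem:code} this empirical distribution is within $2\delta+2k/n$ of $\Pi_{Q,\mu}$. If the test fails, its distance to $\Pi_{w_0}$ equals the distance from the type of $(U^n,Z^n)$ to $P$, whose expectation vanishes. Since $\Pi_{Q,\mu}$ is affine in $\mu$ and $\M$ is convex, averaging gives a) and b).

For c), let $O=(Y^n,Z^n,\Omega)$ be the decoder's observation under $\sigma^{\mathsf h}$. Then
\begin{align}
H(U_T|O,T)&\ge\tfrac1nH(U^n|O)\label{eq:c1}\\
&\ge H(U|Z)-I_Q-3\delta\label{eq:c2}\\
&=H(U|W,Z)-3\delta\label{eq:c3}\\
&\ge H(U_T|\hat W_T,Z_T)-o(1).\label{eq:c4}
\end{align}
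Inequality \eqref{eq:c1} is the subadditivity of entropy.\\
Inequality \eqref{eq:c2} holds because $\Omega$ is independent of the source and $X^n$ takes at most $2^{n(I_Q+3\delta)}$ values.\\
Equation \eqref{eq:c3} is the definition of $I_Q$.\\
Inequality \eqref{eq:c4} follows from a) and the continuity of entropy.

The pair $(\hat W_T,Z_T)$ is a function of $(O,T)$, so $I(U_T;O,T|\hat W_T,Z_T)=o(1)$. By Pinsker's inequality, the conditional laws of $U_T$ given $(O,T)$ and given $(\hat W_T,Z_T)$ are at expected distance $o(1)$. Hence $\tau'$ does at most $o(1)$ better than the best function of $(\hat W_T,Z_T)$. By a), that function has distortion at least $b(Q)-o(1)$.
\end{IEEEproof}

\subsection{Equilibria and best replies}

From now on, $w_0$ attains $\demax$.

\textit{Proof that $\mc N^\star\subset\mc N$.} Let $Q\in\Q_0\cap\Qe\cap\Qd$. A constant recommendation attaining $\ddmin$ belongs to the three sets and has $I(U;W|Z)=0$. Mixing $Q$ with a small weight of it, we may assume $I_Q<C$. By Lemma \ref{lem:out} a), the distortions of $(\sigma^{\mathsf h},\tau)$ are within $o(1)$ of $(\de(Q),\dd(Q))$. By c) and $Q\in\Qd$, the decoder gains at most $o(1)$ by deviating. By b) and $Q\in\Qe$, every $\sigma$ satisfies
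\begin{align}
\de^{\,n}(\sigma,\tau)\ge(1-\alpha)\,\de(Q,\mu)+\alpha\,\demax-o(1)\ge\de(Q)-o(1).\label{eq:dev}
\end{align}
So $(\sigma^{\mathsf h},\tau)$ is an $o(1)$-equilibrium.

\textit{Proof that $\limsup_n\Dd^{\,n}\le\Dd^\star$.} The decoder obtains $\ddmin$ by ignoring the channel. Now let $Q\in\Q_0\cap\Qe$ satisfy $\de(Q)<\demax$. Mixing $Q$ with a small weight of $w_0$ preserves these properties and the set $\M(Q)$, so we may assume $I_Q<C$. A best reply $\sigma$ does at least as well as $\sigma^{\mathsf h}$. By a) and the first inequality of \eqref{eq:dev},
\begin{align}
(1-\alpha)\big(\de(Q,\mu)-\de(Q)\big)+\alpha\big(\demax-\de(Q)\big)\le o(1).
\end{align}
Both terms are nonnegative. Hence $\alpha=o(1)$ and $\de(Q,\mu)-\de(Q)=o(1)$. By compactness of $\M$, the lie $\mu$ is within $o(1)$ of $\M(Q)$. Then b) gives $\dd^{\,n}(\sigma,\tau)\le\max_{\mu'\in\M(Q)}\dd(Q,\mu')+o(1)$, as required.

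\subsection{Proof of Proposition \ref{prop:key} under the rank condition}\label{app:R}

The table is empty and the blocks are consecutive. The encoder $\sigma^{\mathsf h}$ sends the indices $m_j=f(u_{(j)})$. Write $P^k$ for the conditional law of $Z^k$ given $U^k$. For $\eta>0$, consider the two conditions
\begin{align}
\|\Gamma_{MZ^k}-(\Lambda_\id)_{MZ^k}\|\le\eta,\qquad\|\Gamma-\Gamma_{U^kM}P^k\|\le\eta.\label{eq:R}
\end{align}
The decoder's test is the first condition.

If both conditions hold with $\eta=0$, then for all $m$ and $z^k$,
\begin{align}
\sum_{u^k}\big(\Gamma(u^k,m)-\Lambda_\id(u^k,m)\big)P^k(z^k|u^k)=0.
\end{align}
The rows of $P^k$ are tensor products of linearly independent vectors, so they are linearly independent. Hence $\Gamma=\Lambda_\id$. By compactness, we can fix $\eta>0$ such that \eqref{eq:R} implies $\|\Gamma-\Lambda_\id\|\le\delta$.

For any encoder, given $U^n$ and the decoded message, the blocks $z_{(j)}$ are independent with laws $P^k(\cdot|u_{(j)})$. By Chebyshev's inequality, the second condition in \eqref{eq:R} holds with probability tending to one, uniformly over encoders. This proves 2). Property 1) follows from the law of large numbers and the reliability of the channel code.

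\subsection{Proof of Proposition \ref{prop:key} under the search condition}\label{app:S}

\textit{Parameters.} Add a symbol $\bot$ to the alphabet of reports, let $\mc S=\mc U\times(\mc U\cup\{\bot\})\times\mc Z$, and extend $f$ arbitrarily to words containing $\bot$. For a law $\rho$ of $(U,\tilde U,Z)$ on $\mc S$, consider the conditions
\begin{align}
\|\rho_{UZ}-P\|\le\eta,\qquad\|\rho-\rho_{U\tilde U}P_{Z|U}\|\le\eta,\qquad\|\rho_{\tilde UZ}-P\|\le5\eta.\label{eq:plaus}
\end{align}
For $\eta=0$, they say exactly that $\rho=P\mu$ with $\mu\in\M$. By compactness, we can fix $\eta\in(0,\delta/(6k))$ such that \eqref{eq:plaus} implies
\begin{align}
\|\rho-P\mu\|\le\frac{\delta}{2k}\qquad\text{for some }\mu\in\M.\label{eq:near}
\end{align}

Let $\beta(a)$ be the supremum, over laws on $\mc S^k\times\{0,1\}$, of the probability that the empirical distribution of $a$ independent samples is more than $\eta$ away from the law. By Hoeffding's inequality, $\beta(a)$ decreases exponentially. Fix integers $a$ and then $B$ such that
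\begin{align}
2a\beta(a)\le\delta/4,\qquad e^{-a/2}\le\delta/4,\qquad B\ge ak\log|\mc U|/\delta,\qquad B\ge 1.
\end{align}
These constants do not depend on $n$. Write $q=q_n$ and $\ell=\lceil2\log q+\log n\rceil$. Take $n$ so large that $q\ge2(ak+B+2)$. Split the positions into $B$ fixed groups $G_1,\dots,G_B$, each of size at most $\lceil n/B\rceil$.

\textit{The scheme.}
\begin{itemize}
\item \textit{Table.} There are three kinds of independent entries. For $i\le B$ and $x\in\mc U^{G_i}$, the entry $H_0(i,x)$ is uniform on $\{0,1\}^\ell$. For $c=(c_1,\dots,c_B)\in(\{0,1\}^\ell)^B$, the entry $H_1(c)$ is a uniform permutation of the positions. Its first $N$ runs of $k$ positions are the blocks. For $m\in\mc M^N$ and $r\le q$, the entry $H_2(c,m,r)$ is blank with probability $1-a/q$. Otherwise it is a list of $a$ independent uniform block numbers, called the audited blocks.
\item \textit{Encoder $\sigma^{\mathsf h}$.} It reads $c_i=H_0(i,u_{G_i})$ for each $i$, then reads $H_1(c)$ and computes $m_j=f(u_{(j)})$. It tries $r=1,\dots,q-B-1$ until $H_2(c,m,r)$ is not blank. It sends $(c,m,r)$ and, for each of the $ak$ audited positions, the source word on the group containing that position. If all these entries are blank, it sends a fixed message.
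\item \textit{Test.} The decoder reads $H_1(c)$ and $H_2(c,m,r)$, and requires the latter not to be blank. It requires $H_0(i,x)=c_i$ for each word $x$ disclosed for a group $G_i$. It requires that $f$, applied to the disclosed symbols of each audited block $j$, give $m_j$. Finally, it requires that the $ak$ audited pairs of disclosed symbol and side information have empirical distribution within $3\eta$ of $P$.
\end{itemize}
The encoder respects its budget. Since $\log q=o(n)$, for large $n$ the logarithm of the number of messages is at most
\begin{align}
N\log|\mc M|+B\ell+\log q+ak\lceil n/B\rceil\log|\mc U|\le n(I_Q+3\delta).
\end{align}

\textit{The report of an arbitrary encoder.} Fix any $\sigma$. Consider the procedure that runs $\sigma$, the channel and the channel decoder, and then reads the entries needed by the test. Make it read $H_1(c)$ just before each entry $H_2(c,m,r)$, which does not affect the message. The procedure does not use $Z^n$. It reads at most $3q$ entries, of which at most $2q$ are of kind $H_2$.

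When $H_1(c)$ is read for the first time, and before its value is revealed, define a word $\tilde u(c)$ of length $n$ as follows. On $G_i$, it equals the first $x$ for which $H_0(i,x)$ has already been read and equals $c_i$. If there is no such $x$, it equals $\bot$ throughout $G_i$.

Let $\rho^c$ be the type of the sequence $(u_t,\tilde u_t(c),z_t)_{t\le n}$. Let $\hat\rho^c$ be the empirical distribution on $\mc S^k$ of the $N$ blocks of this sequence defined by $H_1(c)$. Given $(c,m)$, call block $j$ \emph{wrong} if $m_j\ne f(\tilde u_{(j)}(c))$.

\textit{Error events.} We define four events.
\begin{itemize}
\item[$E_0$:] A newly read entry of kind $H_0$ equals a value of $H_0$ read earlier, or a component $c_i$ of some $c$ for which $H_1(c)$ was read earlier.
\item[$E_1$:] For some $H_1(c)$ that is read, $\|\hat\rho^c-(\rho^c)^{\otimes k}\|>\eta$.
\item[$E_2$:] Some $H_2(c,m,r)$ that is read is not blank and is unrepresentative. This means that the empirical distribution of the pairs (block in $\mc S^k$, indicator of being wrong) over the audited blocks is more than $\eta$ away from that over all blocks.
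\item[$E_3$:] For the $c$ in the decoded message, $\rho^c$ violates one of the first two conditions in \eqref{eq:plaus}.
\end{itemize}

To bound the first three, condition on $(U^n,Z^n)$, on the encoder's private randomness and on the channel noise, and reveal the entries as they are read. A newly read entry is independent of everything revealed before. We obtain
\begin{align}
\Pr(E_0)&\le3q\,(3q+3qB)\,2^{-\ell}\le9(B+1)/n,\label{eq:E0}\\
\Pr(E_1)&\le3q\,(n+1)^{|\mc S|}\,\beta(N),\label{eq:E1}\\
\Pr(E_2)&\le2q\cdot\frac aq\cdot\beta(a)\le\delta/4.\label{eq:E2}
\end{align}
Inequality \eqref{eq:E0} is a union bound over newly read entries and forbidden values.\\
Inequality \eqref{eq:E1} uses that $\tilde u(c)$ is fixed before $H_1(c)$ is revealed. A uniformly permuted sequence of type $\rho$ is distributed as an i.i.d.\ sequence with law $\rho$ conditioned on having type $\rho$. That event has probability at least $(n+1)^{-|\mc S|}$ \cite[Ch.~2]{CK}. Without the conditioning, the blocks are $N$ independent samples from $\rho^{\otimes k}$.\\
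Inequality \eqref{eq:E2} uses that $\tilde u(c)$, $H_1(c)$ and $m$ are fixed before $H_2(c,m,r)$ is revealed.

The bound \eqref{eq:E1} tends to zero because $\log q=o(n)$. For $E_3$, recall that the procedure does not use $Z^n$. Given $U^n$ and the final word $\tilde u(c)$, the symbols $Z_t$ are thus independent with laws $P_{Z|U}(\cdot|U_t)$. Chebyshev's inequality gives $\Pr(E_3)\to0$. All these bounds are uniform in $\sigma$. For large $n$, the union of the four events has probability at most $\delta/2$.

\textit{Proof of 2).} Suppose that none of the four events occurs and that the test passes. Let $(c,m,r)$ be the decoded values.

Let $x$ be a word disclosed for $G_i$, so that $H_0(i,x)=c_i$. Since $E_0$ does not occur, this entry was read before the first reading of $H_1(c)$, and no other entry of kind $H_0$ that was read has the same value. Hence $x$ is the restriction of $\tilde u(c)$ to $G_i$.

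It follows that no audited block is wrong. Since $E_2$ does not occur, at most a fraction $\eta$ of all blocks is wrong. Since neither $E_1$ nor $E_2$ occurs, the empirical distribution of the audited pairs is within $2\eta$ of $\rho^c_{\tilde UZ}$. The last requirement of the test then gives $\|\rho^c_{\tilde UZ}-P\|\le5\eta$. As $E_3$ does not occur, $\rho^c$ satisfies all of \eqref{eq:plaus}. Take $\mu$ as in \eqref{eq:near}. Then
\begin{align}
\|\Gamma-\Lambda_\mu\|&\le2\eta+\|\hat\rho^c-(P\mu)^{\otimes k}\|\label{eq:f1}\\
&\le3\eta+k\|\rho^c-P\mu\|\le\delta.\label{eq:f2}
\end{align}
Inequality \eqref{eq:f1} comes from replacing $m_j$ by $f(\tilde u_{(j)}(c))$ on the wrong blocks, and applying the map $(u^k,\tilde u^k,z^k)\mapsto(u^k,f(\tilde u^k),z^k)$ to both laws.\\
Inequality \eqref{eq:f2} comes from the absence of $E_1$, from \eqref{eq:near} and from $\eta<\delta/6$.

\textit{Proof of 1).} The encoder $\sigma^{\mathsf h}$ tries at least $q/2$ values of $r$ before giving up. It therefore finds only blank entries with probability at most $(1-a/q)^{q/2}\le\delta/4$. The probability of a channel decoding error vanishes. Exclude these two events and $E_0,\dots,E_3$, whose total probability is at most $\delta$ for large $n$.

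Then $\tilde u(c)=u^n$, no block is wrong, and $\|\rho^c-P\,\id\|\le\eta$. The audited pairs have empirical distribution within $2\eta$ of $\rho^c_{\tilde UZ}$, hence within $3\eta$ of $P$. So the test passes, and $\|\Gamma-\Lambda_\id\|\le\eta+k\eta\le\delta$. This completes the proof of Proposition \ref{prop:key}.

\section{Converse proof of Theorem \ref{th:main}}\label{app:conv}

Fix $n$, any budget, a table and strategies $(\sigma,\tau)$. Let $\Omega'$ consist of the table and the decoder's private randomness, so that $V_t=\tau_t(Y^n,Z^n,\Omega')$. Let $Z^{-t}$ denote $Z^n$ without its $t$-th symbol. Define $W_t\in\mc W$ by letting $W_t(z)$ be the value of $\tau_t$ when $Z_t$ is replaced by $z$.

Then $V_t=W_t(Z_t)$, and $W_t$ is a function of $(Y^n,Z^{-t},\Omega')$. Hence $W_t$ is independent of $Z_t$ given $U_t$. Let $Q_t$ be its conditional law given $U_t$, and let $Q=\frac1n\sum_tQ_t$. We have $d_i^{\,n}(\sigma,\tau)=d_i(Q)$ for both devices. Moreover,
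\begin{align}
nC&\ge I(X^n;Y^n)\ge I(U^n;Y^n|Z^n,\Omega')\label{eq:v1}\\
&=\sum_{t=1}^nI(U_t;Y^n,Z^{-t},\Omega',U^{t-1}|Z_t)\label{eq:v2}\\
&\ge\sum_{t=1}^nI(U_t;W_t|Z_t)\ge nI_Q.\label{eq:v3}
\end{align}
Line \eqref{eq:v1} uses that the channel is memoryless and that $Y^n$ depends on $(U^n,Z^n,\Omega')$ only through $X^n$.\\
Line \eqref{eq:v2} uses the chain rule and the independence of $(U_t,Z_t)$ from $(Z^{-t},\Omega',U^{t-1})$.\\
Line \eqref{eq:v3} uses data processing and the convexity of $I_Q$ in $Q$.

Thus $Q\in\Q_0$. We now consider three deviations. None of them increases the number of entries read by the encoder.
\begin{itemize}
\item For $\mu\in\M$, the encoder $\sigma_\mu$ passes each $U_t$ independently through $\mu$ and applies $\sigma$ to the result $\tilde U^n$. By \eqref{eq:inv}, $(\tilde U^n,Z^n)$ has the same law as $(U^n,Z^n)$. Given $(U_t,\tilde U_t,Z_t)$, the law of $W_t$ is therefore $Q_t(\cdot|\tilde U_t)$. So $d_i^{\,n}(\sigma_\mu,\tau)=d_i(Q,\mu)$ for both devices.
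\item The encoder $\sigma_0$ applies $\sigma$ to an independent copy of the source. Then $W_t$ is independent of $(U_t,Z_t)$. So $\de^{\,n}(\sigma_0,\tau)\le\demax$ and $\dd^{\,n}(\sigma_0,\tau)\ge\ddmin$.
\item The decoder computes $W_t$ and outputs $\phi(W_t,Z_t)$. With the best $\phi$, its distortion is $b(Q)$.
\end{itemize}

If $(\sigma,\tau)$ is an $\varepsilon$-equilibrium, these deviations show that $Q$ satisfies the constraints of $\Qe$ and $\Qd$ up to $\varepsilon$. Letting $\varepsilon\to0$ and using the compactness of $\Q_0$ gives $\mc N\subset\mc N^\star$.

Finally, let $\sigma\in\BR(\tau)$. The first two deviations show that $Q\in\Qe$. If $\de(Q)=\demax$, then $\sigma_0$ is also a best reply, and it gives the decoder at least $\ddmin$. If $\de(Q)<\demax$, then $Q$ is admissible in \eqref{eq:Dstar}, and $\sigma_\mu$ is a best reply for every $\mu\in\M(Q)$. In both cases $\max_{\sigma'\in\BR(\tau)}\dd^{\,n}(\sigma',\tau)\ge\Dd^\star$. Hence $\Dd^{\,n}\ge\Dd^\star$.

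\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}

Let $\iota(x)=1-H_b\big(\frac{1+x}2\big)$, where $H_b$ is the binary entropy. Then $\iota(\pm\frac12)\approx0.189$ and $\iota(\frac14)\approx0.046$. Define $\lambda\approx0.154$ by $(1-\lambda)\iota(\frac12)+\lambda\,\iota(\frac14)=\frac16$.

\textit{The single-letter value.} In each of the six components independently, let $V^i$ take the values $1,2,3$ with probabilities $\frac12-\frac\lambda4$, $\frac12-\frac{3\lambda}4$, $\lambda$, and let $\E[U^i|V^i]=\theta(V^i)$. Since $\E[\theta(V^i)]=0$, the sign $U^i$ is uniform. This defines $Q$ with $I(U;V)=1$ and $\dd(Q)=-1$.

Let $\kappa=\E[\theta(V^i)s(V^i)]=\frac14-\frac{5\lambda}8>0$. Then $\E[s(V^i)|U^i]=\E[s(V^i)]+\kappa U^i$. For $\mu\in\M$, it follows that $\de(Q,\mu)=-\kappa\sum_i\E[U^i\tilde U^i]$. This is minimized only by $\mu=\id$, and $\de(Q)=-6\kappa<0=\demax$. Hence $\Dd^\star\le-1$.

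\textit{A bound for all strategies.} Number the $6n$ signs and the $6n$ output components by $t$, and let $T$ be uniform among these numbers. Put $x_t=\E[U_t|X^n,\Omega]$. Let $D(x\|y)$ be the divergence between the laws of two signs with means $x$ and $y$. Since the channel is noiseless, $V_t$ is independent of $U_t$ given $(X^n,\Omega)$. Therefore
\begin{align}
-\tfrac16\,\dd^{\,n}(\sigma,\tau)=\E[\iota(x_T)]-\E\big[D(x_T\|\theta(V_T))\big],\qquad\E[\iota(x_T)]\le\tfrac16.\label{eq:gain}
\end{align}
The inequality holds because the signs are independent, so that $\sum_tI(U_t;X^n,\Omega)\le H(X^n)\le n$. Thus $\dd^{\,n}\ge-1$ always. With Theorem \ref{th:main}, this proves the first two assertions.

\textit{Unlimited search.} Let $q_n=\infty$. Suppose that, along some sequence of block lengths, decoders $\tau$ and best replies $\sigma$ achieve $\dd^{\,n}(\sigma,\tau)\to-1$. By \eqref{eq:gain} and Pinsker's inequality,
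\begin{align}
\E|x_T-\theta(V_T)|\to0.\label{eq:tight}
\end{align}
Let $s_t(x^n,\omega)$ be the expectation of $s(V_t)$ under $\tau$ when the input is $x^n$ and the table is $\omega$. Write $s_t=s_t(X^n,\Omega)$. Since $\theta$ is injective, there is a Lipschitz function $\psi$ with $\psi(\theta(v))=s(v)$. By \eqref{eq:tight}, $\E|s(V_T)-\psi(x_T)|\to0$. Conditioning on $(X^n,\Omega,T)$ gives $\E|s_T-\psi(x_T)|\to0$. Hence
\begin{align}
\E|s_T-s(V_T)|\to0.\label{eq:sT}
\end{align}

The encoder sees the whole table. For each source word and each $\omega$, it therefore maximizes $\sum_ru_rs_r(x^n,\omega)$. Take two source words that differ only in the sign $t$, and optimal inputs $x_+^n$ and $x_-^n$ for $u_t=1$ and $u_t=-1$. Adding the two optimality inequalities gives $s_t(x_+^n,\omega)\ge s_t(x_-^n,\omega)$. Since $U_t$ is uniform and independent of the table and of the other signs,
\begin{align}
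\E\big[U_T\min(s_T,0)\big]\ge0.
\end{align}
By \eqref{eq:sT} and \eqref{eq:tight}, the left-hand side differs by a vanishing amount from
\begin{align}
\E\big[\theta(V_T)\min(s(V_T),0)\big]=-\tfrac14\Pr(V_T=3).
\end{align}
So $\Pr(V_T=3)\to0$. Then \eqref{eq:tight} gives $\E[\iota(x_T)]\to\iota(\frac12)>\frac16$, which contradicts \eqref{eq:gain}. This proves Proposition \ref{prop:ex}.

\end{document}
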